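\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\im{im}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\KZ{KZ}
\DeclareMathOperator\re{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\HC}{\mathfrak{H}}
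\newcommand{\hreg}{\h^{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Totally aspherical parameters and Dirac cohomology]{Rational Cherednik algebras, totally aspherical parameters, \\ and Dirac cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parameter of a rational Cherednik algebra is totally aspherical if the spherical subalgebra is a simple ring. By a theorem of Losev, these are exactly the parameters for which the Knizhnik--Zamolodchikov functor is represented by the Harish-Chandra module. Rouquier conjectured that every parameter becomes totally aspherical after an integral shift, and Losev proved this for the groups $G(\ell,1,n)$. We prove the conjecture for all complex reflection groups, without using their classification. More precisely, every parameter whose real part lies in an explicit product of permutohedra is totally aspherical. The two extremal pieces of the Dirac cohomology of a finite-dimensional module yield an inequality which is affine in the parameter, and we show that it fails at each vertex of the polytope. As applications, we realize every Hecke algebra of a complex reflection group as the endomorphism algebra of a Harish-Chandra module, we attach fake degrees to its simple modules, and we determine all simple spherical subalgebras for Coxeter groups with constant parameter.
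\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Parthasarathy's formula (\cite{Pa}) expresses the square of an algebraic Dirac operator as a difference of two Casimir elements. It restricts the eigenvalue of a Casimir element on any module on which the Dirac operator has a kernel. This principle underlies the Dirac cohomology of Vogan and Huang--Pand\v{z}i\'c (\cite{HP}), which has been carried over to symplectic reflection algebras by Ciubotaru (\cite{Ci}) and to Hopf--Hecke algebras by Flake (\cite{Fl}).

Flake and Sahi (\cite{FS}) applied it to infinitesimal Cherednik algebras, using two observations. First, a rank-one matrix gives an element of the Clifford algebra which satisfies a quadratic equation, and this turns the deformation term in the square of the Dirac operator into a coproduct. Second, the extremal constituents of a finite-dimensional module always contribute to its Dirac cohomology, so each of them determines a Casimir eigenvalue. Both observations have analogs here, where we treat a problem which is not considered in \cite{FS}: the simplicity of spherical rational Cherednik algebras.

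Let $W$ be a complex reflection group and let $A_\mu$ be its rational Cherednik algebra at a parameter $\mu$ (\cite{EG}). The Knizhnik--Zamolodchikov functor of \cite{GGOR} relates the category $\Ocal$ of $A_\mu$ to a Hecke algebra of $W$. It is defined by monodromy and is represented by a projective object $P_{\KZ}$, which is hard to construct. Around 2005, Ginzburg and Rouquier asked when $P_{\KZ}$ is the \emph{Harish-Chandra module}, the module induced from the coinvariant algebra of $W$ (see \cite[Sec.~1]{Lo}). Losev showed that this happens exactly when the spherical subalgebra $eA_\mu e$ is simple, and he called such parameters \emph{totally aspherical}. The Hecke algebra does not change when $\mu$ is shifted by a certain lattice $\p_\ZZ$. Rouquier's conjecture, as recorded in \cite[Sec.~2.6]{Lo}, is that
\[
 \textit{every coset } \mu+\p_\ZZ \textit{ contains a totally aspherical parameter.}
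\]

If the Hecke algebra is semisimple, then $A_\mu$ itself is simple (see \cite{BEG1} for Coxeter groups), so the conjecture is about the singular cosets. Cyclic groups were studied by Thelin (\cite{Th}). Losev proved the conjecture for symmetric groups and for the groups $G(\ell,1,n)$ (\cite[Cor.~1.2, Cor.~3.2]{Lo}). In the latter case he realized the spherical subalgebra as a quantized quiver variety and used categorical actions, tools which are not available for a general $W$. Simplicity has also been decided for the particular parameters which come from symmetric spaces (\cite{BLNS}). As far as we know, the conjecture has remained open in general, and in particular for the exceptional groups.

We prove it for every $W$. If the stabilizer of a reflecting hyperplane $H$ has order $\ell_H$, then in suitable coordinates $\mu$ assigns to $H$ a vector $\mu_H\in\CC^{\ell_H}$. Our main result (Theorem~\ref{thm-main}) is that $\mu$ is totally aspherical whenever
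\[
 \re\mu_H\ \in\ \text{convex hull of the permutations of }(0,1,\dots,\ell_H-1)
 \qquad\text{for all } H\ .
\]
The translates of this region under $\p_\ZZ$ cover the parameter space, and the conjecture follows (Theorem~\ref{thm-Rouquier}). For a Coxeter group with the usual parameter $c$, the region is given by $-1\leq\re c(s)\leq0$. For constant $c$ we obtain a full answer to the question of Ginzburg and Rouquier (Corollary~\ref{cor-Coxeter}).

Several ingredients are known. The reduction to finite-dimensional modules is Losev's and rests on \cite{BE}. The formula for the square of the Dirac operator goes back to \cite{DO,Ci}. The sign of a lowest weight was used to exclude finite-dimensional modules in \cite{BEG2}. Our treatment of the vertices follows the method by which Opdam (\cite{Op}) and Berest--Chalykh (\cite{BC}) study fake degrees. The new step is to combine these through convexity: the obstruction given by Dirac cohomology is affine in $\mu$, and the parameters at which it can be controlled are the vertices of a fundamental domain for $\p_\ZZ$.

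We do not determine the whole totally aspherical locus for non-constant parameters. It is larger than our region, and for $G(\ell,1,n)$, \cite[Thm.~3.1]{Lo} also covers parameters outside of it.

\medskip

\textbf{Organization of this paper.} In Section~\ref{sec-RCA} we fix coordinates on the parameter space and state the results of Losev which we need. The Dirac operator is the subject of Section~\ref{sec-Dirac}, where we derive an inequality for finite-dimensional modules with a non-zero $W$-invariant vector. In Section~\ref{sec-main} we show that this inequality fails on the permutohedral region, we deduce Rouquier's conjecture, and we give applications and examples.


\section{Rational Cherednik algebras as Hopf--Hecke algebras}\label{sec-RCA}

We work over $\CC$. Let $\h$ be a vector space of dimension $n\geq1$, and let $W\subset\mathsf{GL}(\h)$ be a finite group generated by complex reflections with $\h^W=0$. We do not assume that $W$ is irreducible. We write $e:=|W|^{-1}\sum_{w\in W}w$.

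\subsection{Parameters and the PBW property}
Let $\Acal$ be the set of reflecting hyperplanes. The pointwise stabilizer $W_H$ of $H\in\Acal$ is cyclic, say of order $\ell_H$. We choose $\alpha_H\in\h^*$ with kernel $H$ and $\alpha_H^\vee\in\h$ spanning the $W_H$-stable complement of $H$, such that $\alpha_H(\alpha_H^\vee)=1$. For $i\in\ZZ$, the idempotent
\[
 e_{H,i}:=\frac1{\ell_H}\sum_{w\in W_H}\det(w)^{-i}\,w
\]
projects onto the subspace on which $W_H$ acts by $\det^i$. It depends only on $i$ modulo $\ell_H$.

\begin{defn}[$\p,\p_\ZZ,z_H,z_H^+,z$]\label{def-parameters}
Let $\p$ be the affine space of all families of complex numbers $\mu=(\mu_{H,i})$, indexed by $H\in\Acal$ and $0\leq i<\ell_H$, such that
\[
 \mu_{wH,i}=\mu_{H,i}\quad\text{for all } w\in W\ ,
 \qquad
 \sum_i\mu_{H,i}=\binom{\ell_H}{2}\ .
\]
Let $\p_\ZZ$ be the lattice of all $W$-invariant families $u=(u_{H,i})$ with $\sum_i u_{H,i}=0$ and $u_{H,i}-u_{H,0}\in\ell_H\ZZ$. It acts on $\p$ by translation. For $\mu\in\p$ we define
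\[
 z_H:=\sum_{0\leq i<\ell_H}(\mu_{H,i}-i)\,e_{H,i}\ ,\qquad
 z_H^+:=\sum_{0\leq i<\ell_H}(\mu_{H,i}-i)\,e_{H,i+1}\ ,\qquad
 z:=\sum_{H\in\Acal}z_H\ .
\]
\end{defn}

We have $wz_Hw^{-1}=z_{wH}$, so $z$ is central in $\CC W$. It acts on $\sigma\in\Irr W$ by the scalar
\begin{equation}\label{eq-z}
 z_\mu(\sigma)=\frac1{\dim\sigma}\sum_{H\in\Acal}\ \sum_{0\leq i<\ell_H}(\mu_{H,i}-i)\dim(e_{H,i}\sigma)\ .
\end{equation}

\begin{defn}\label{def-RCA}
The \emph{rational Cherednik algebra} $A_\mu$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations $[x,x']=[y,y']=0$ and
\begin{equation}\label{eq-relation}
 [y,x]=x(y)+\sum_{H\in\Acal}\alpha_H(y)\,x(\alpha_H^\vee)\,(z_H-z_H^+)
\end{equation}
for all $x,x'\in\h^*$ and $y,y'\in\h$. Its \emph{spherical subalgebra} is $eA_\mu e$.
\end{defn}

\begin{rem}\label{rem-dictionary}
The normalization of $\mu$ says that $1\in W$ has coefficient $0$ in $z_H$. So there is a unique invariant function $c$ on the reflections with
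\[
 z_H=-\sum_{s\in W_H\setminus\{1\}}\frac{2c(s)}{1-\det(s)^{-1}}\,s\ .
\]
Then $z_H-z_H^+=-2\sum_s c(s)s$, and $A_\mu$ is the algebra called $H_c$ in \cite[Sec.~2.1]{Lo}. The coordinates of \cite[Sec.~2.6]{Lo} are $h_{H,i}=(\mu_{H,i}-i)/\ell_H$, so $\p_\ZZ$ is the lattice used there. If $W_H=\{1,s\}$, then $\mu_H=(-c(s),1+c(s))$.
\end{rem}

By \cite[Thm.~1.3]{EG}, $A_\mu$ has the PBW property. Thus
\[
 A_\mu=S(\h^*)\cdot\CC W\cdot S(\h)=S(\h)\cdot\CC W\cdot S(\h^*)\ ,
\]
and $A_\mu$ is a Hopf--Hecke algebra in the sense of \cite{Fl,FS}, for the Hopf algebra $\CC W$ and the orthogonal module $\h\oplus\h^*$.

\subsection{Totally aspherical parameters}
The category $\Ocal_\mu$ consists of the $A_\mu$-modules which are finitely generated over $S(\h^*)$ and on which $\h$ acts locally nilpotently. We call such a module \emph{torsion} if it is torsion over $S(\h^*)$. Examples of objects in $\Ocal_\mu$ are the Verma modules and the Harish-Chandra module,
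\[
 M(\sigma):=A_\mu\otimes_{S(\h)\rtimes W}\sigma\ ,
 \qquad
 \HC_\mu:=A_\mu\otimes_{S(\h)\rtimes W}\big(S(\h)/(S(\h)^W_+)\big)\ ,
\]
where $\h$ acts by $0$ on $\sigma\in\Irr W$. Let $P_{\KZ}$ be the projective object of $\Ocal_\mu$ which represents the functor $\KZ$ of \cite[Sec.~5]{GGOR}.

\begin{defn}[\cite{Lo}]
The parameter $\mu$ is \emph{totally aspherical} if $eM=0$ for all torsion modules $M$ in $\Ocal_\mu$.
\end{defn}

A \emph{parabolic subgroup} $W'$ is the stabilizer of a point of $\h$. It is a reflection group on $\h/\h^{W'}$. Its reflecting hyperplanes correspond to the $H\in\Acal$ containing $\h^{W'}$, and they have the same stabilizers $W_H$. Hence $\mu$ restricts to a parameter for $W'$, and we write $A_\mu(W')$ for the resulting algebra.

\begin{prop}[{\cite[Thm.~1.1, Lem.~2.3, Prop.~2.6, Lem.~2.7]{Lo}}]\label{prop-Losev}
The following are equivalent:
\begin{enumerate}
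\item[(a)] $\mu$ is totally aspherical.
\item[(b)] $eA_\mu e$ is a simple ring.
\item[(c)] $P_{\KZ}\cong\HC_\mu$.
\item[(d)] For every parabolic subgroup $W'\neq\{1\}$, no finite-dimensional $A_\mu(W')$-module contains a non-zero $W'$-invariant vector.
\end{enumerate}
If they hold, then $eM$ is free over $S(\h^*)^W$ for every $M$ in $\Ocal_\mu$.
\end{prop}


\section{Dirac cohomology for rational Cherednik algebras}\label{sec-Dirac}

We realize the spin module of the Clifford algebra of $\h\oplus\h^*$ as $S:=\Lambda(\h^*)$. Here $x\in\h^*$ acts by exterior multiplication $\eps(x)$ and $y\in\h$ acts by contraction $\iota(y)$, so that $\eps(x)\iota(y)+\iota(y)\eps(x)=x(y)$. The group $W$ acts on $S$ in the natural way, and we define the algebra map
\[
 \Delta:\CC W\to A_\mu\otimes\End(S)\ ,\qquad w\mapsto w\otimes w\ .
\]
Let $(x_i)_i$ and $(y_i)_i$ be dual bases of $\h^*$ and $\h$. The operator $N:=\sum_i\eps(x_i)\iota(y_i)$ acts on $\Lambda^k(\h^*)$ by $k$.

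\begin{defn}
The \emph{Casimir element} (or Euler element) and the \emph{Dirac element} are
\[
 \Omega:=\sum_i x_iy_i+z\ \in A_\mu\ ,
 \qquad
 D:=\sum_i\big(y_i\otimes\eps(x_i)+x_i\otimes\iota(y_i)\big)\ \in A_\mu\otimes\End(S)\ .
\]
The \emph{Dirac cohomology} of an $A_\mu$-module $M$ is $H^D(M):=\ker D/(\ker D\cap\im D)$, where $D$ acts on $M\otimes S$.
\end{defn}

Both elements are independent of the choice of bases. Therefore $\Omega$ commutes with $W$, and $D$ commutes with $\Delta(\CC W)$. In particular, $H^D(M)$ is a $W$-module.

The next lemma is the analog for a reflection of the rank-one computation in \cite[Sec.~4.2]{FS}.

\begin{lem}\label{lem-rank-one}
For $H\in\Acal$, the operator $p_H:=\eps(\alpha_H)\iota(\alpha_H^\vee)$ is an idempotent, and
\[
 (z_H-z_H^+)\otimes p_H=z_H\otimes1-\Delta(z_H)\ .
\]
\end{lem}

\begin{proof}
Let $K\subset\h^*$ be the annihilator of $\alpha_H^\vee$. Then $S=\Lambda(K)\oplus\alpha_H\wedge\Lambda(K)$, and $p_H$ is the projection onto the second summand. An element $w\in W_H$ fixes $K$ and multiplies $\alpha_H$ by $\det(w)^{-1}$, so it acts on $S$ by $(1-p_H)+\det(w)^{-1}p_H$. Hence
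\[
 \Delta(e_{H,i})=e_{H,i}\otimes(1-p_H)+e_{H,i+1}\otimes p_H\ .
\]
This gives $\Delta(z_H)=z_H\otimes(1-p_H)+z_H^+\otimes p_H$, which is the assertion.
\end{proof}

The following formula is known (see \cite{DO} and \cite[Prop.~4.9]{Ci}). We prove it in our coordinates.

\begin{prop}\label{prop-square}
We have
\begin{equation}\label{eq-square}
 D^2=\Omega\otimes1+1\otimes N-\Delta(z)\ .
\end{equation}
Moreover, $\Omega\otimes1+1\otimes N$ commutes with $D$, and $[\Omega,x]=x$, $[\Omega,y]=-y$ for all $x\in\h^*$, $y\in\h$.
\end{prop}

\begin{proof}
The elements $\sum_i y_i\otimes\eps(x_i)$ and $\sum_i x_i\otimes\iota(y_i)$ square to zero. So by \eqref{eq-relation},
\begin{align*}
 D^2&=\sum_i x_iy_i\otimes1+\sum_{i,j}[y_i,x_j]\otimes\eps(x_i)\iota(y_j)\\
 &=\sum_i x_iy_i\otimes1+1\otimes N+\sum_{H\in\Acal}(z_H-z_H^+)\otimes p_H\ ,
\end{align*}
and \eqref{eq-square} follows from Lemma~\ref{lem-rank-one}. Since $D$ commutes with $D^2$ and with $\Delta(z)$,
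\[
 0=[\Omega\otimes1+1\otimes N,D]
 =\sum_i([\Omega,y_i]+y_i)\otimes\eps(x_i)+\sum_i([\Omega,x_i]-x_i)\otimes\iota(y_i)\ .
\]
The operators $\eps(x_i)$ and $\iota(y_i)$ are linearly independent, which proves the last assertion.
\end{proof}

Thus $\Omega$ is not central, in contrast to the situation of \cite{FS}. It defines a grading instead, and we will compare its eigenvalues at the two ends of a module.

Let $M$ be a finite-dimensional simple $A_\mu$-module. If $\lambda$ is an eigenvalue of $\Omega$, then the sum of the eigenspaces for the eigenvalues in $\lambda+\ZZ$ is a submodule. So $\Omega$ is diagonalizable on $M$, and its eigenvalues differ by integers. Let $\lambda_-$ and $\lambda_+$ be the lowest and the highest one, and let $M_-$ and $M_+$ be their eigenspaces.

\begin{lem}\label{lem-extremal}
The $W$-modules $M_-\otimes\Lambda^0(\h^*)$ and $M_+\otimes\Lambda^n(\h^*)$ embed into $H^D(M)$. If $\sigma$ is an irreducible submodule of the first and $\tau$ is an irreducible submodule of the second, then
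\[
 \lambda_-=z_\mu(\sigma)\ ,\qquad\lambda_+=z_\mu(\tau)-n\ .
\]
\end{lem}

\begin{proof}
The operator $\Omega\otimes1+1\otimes N$ is diagonalizable on $M\otimes S$. The two spaces are its eigenspaces for the extremal eigenvalues $\lambda_-$ and $\lambda_++n$. The operator $D$ preserves all eigenspaces, and it changes the parity of the exterior degree. Each of the two spaces lies in a single exterior degree, so $D$ vanishes on them, and they meet $\im D$ trivially. Now we evaluate \eqref{eq-square} on $\sigma$ and on $\tau$.
\end{proof}

\begin{defn}[$b(\sigma),E_\sigma,\sigma^\vee,\mu^\vee$]\label{def-E}
For $\sigma\in\Irr W$, let $b(\sigma)$ be the least $m$ such that $(S^m(\h^*)\otimes\sigma)^W\neq0$. We define the function
\[
 E_\sigma:\p\to\CC\ ,\qquad E_\sigma(\mu):=b(\sigma)+z_\mu(\sigma)\ .
\]
We also define $\sigma^\vee:=\sigma^*\otimes\det^{-1}$, and for $\mu\in\p$ we define $\mu^\vee\in\p$ by
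\[
 \mu^\vee_{H,i}:=\ell_H-1-\mu_{H,\,\ell_H-1-i}\ .
\]
\end{defn}

By \eqref{eq-z}, $E_\sigma$ is an affine function with real coefficients. We have $\dim(e_{H,i}\sigma^\vee)=\dim(e_{H,j}\sigma)$ and $\mu^\vee_{H,i}-i=-(\mu_{H,j}-j)$ for $j=\ell_H-1-i$. Hence
\begin{equation}\label{eq-dual}
 z_{\mu^\vee}(\sigma^\vee)=-z_\mu(\sigma)\ .
\end{equation}

We can now state the Dirac inequality for modules with an invariant vector.

\begin{prop}\label{prop-inequality}
Assume that $A_\mu$ has a finite-dimensional module $M$ with $eM\neq0$. Then there are $\sigma,\tau\in\Irr W$ such that
\begin{equation}\label{eq-inequality}
 E_\sigma(\mu)+E_{\tau^\vee}(\mu^\vee)+n\ \in\ \ZZ_{\leq0}\ .
\end{equation}
\end{prop}

\begin{proof}
The functor $M\mapsto eM$ is exact, so we may assume that $M$ is simple. We choose $\sigma$ and $\tau$ as in Lemma~\ref{lem-extremal}, and we choose an eigenvalue $\lambda$ of $\Omega$ on $eM$.

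The space $\sigma\subset M_-$ is annihilated by $\h$. By simplicity and the PBW property, $M=S(\h^*)\,\sigma$. So the $\lambda$-eigenspace of $M$ is a quotient of the $W$-module $S^m(\h^*)\otimes\sigma$, where $m=\lambda-\lambda_-$. As it contains an invariant vector, $m\geq b(\sigma)$. Therefore
\[
 \lambda-E_\sigma(\mu)\in\ZZ_{\geq0}\ .
\]

Since $\Lambda^n(\h^*)=\det^{-1}$, the space $M_+$ contains $\tau\otimes\det$, and it is annihilated by $\h^*$. So the $\lambda$-eigenspace is also a quotient of $S^{m'}(\h)\otimes\tau\otimes\det$, where $m'=\lambda_+-\lambda$. The dual of this module is $S^{m'}(\h^*)\otimes\tau^\vee$, hence $m'\geq b(\tau^\vee)$. With \eqref{eq-dual} we obtain
\[
 -\lambda-n-E_{\tau^\vee}(\mu^\vee)=z_\mu(\tau)-n-\lambda-b(\tau^\vee)=m'-b(\tau^\vee)\in\ZZ_{\geq0}\ .
\]
The sum of the two statements is \eqref{eq-inequality}.
\end{proof}


\section{Totally aspherical parameters for complex reflection groups}\label{sec-main}

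\subsection{Motivation}
Let $W$ be cyclic of order $\ell$, with $n=1$. For $0\leq i<\ell$ we have $b(\det^i)=i$, so $E_{\det^i}(\mu)=\mu_i$. For $\sigma=\det^i$ and $\tau=\det^j$, condition \eqref{eq-inequality} becomes $\mu_j-\mu_i\in\ell+\ZZ_{\geq0}$. It cannot hold if all the real parts of the $\mu_i$ lie in $[0,\ell-1]$.

For a general $W$, the functions $E_\sigma$ involve the character table and the fake degrees. We will not compute them. Instead, we show that they are non-negative at finitely many special parameters, and then we use that they are affine.

\subsection{The permutohedron and its vertices}

\begin{defn}[$\Pi_\ell,\Pi$]
The \emph{permutohedron} $\Pi_\ell\subset\RR^\ell$ is the convex hull of all permutations of $(0,1,\dots,\ell-1)$. We define
\[
 \Pi:=\{\mu\in\p:\ \mu_H\in\Pi_{\ell_H}\text{ for all }H\in\Acal\}\ .
\]
We call $\mu\in\p$ a \emph{vertex} if every $\mu_H$ is a permutation of $(0,1,\dots,\ell_H-1)$.
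\end{defn}

The set $\Pi$ is a product of permutohedra, one for each $W$-orbit in $\Acal$, so it is the convex hull of the vertices. The affine involution $\mu\mapsto\mu^\vee$ permutes the vertices, hence it preserves $\Pi$.

The next lemma is the classical description of the Voronoi cell of the lattice $A_{\ell-1}^*$. We include the short argument.

\begin{lem}\label{lem-tiling}
Every coset $\mu+\p_\ZZ$ contains a parameter whose real part lies in $\Pi$.
\end{lem}

\begin{proof}
We may assume that $\mu$ is real, and we may treat each orbit of hyperplanes separately. So we drop the index $H$. We choose $\mu$ in its coset such that
\[
 v:=\mu-\tfrac{\ell-1}2(1,\dots,1)
\]
has minimal Euclidean norm. Note that $\sum_i v_i=0$. Let $I$ be a set of $k$ indices, and let $u$ be the vector with $u_i=\ell-k$ for $i\in I$ and $u_i=-k$ otherwise. Then $u$ lies in the lattice, $|u|^2=\ell k(\ell-k)$, and $(u,v)=\ell\sum_{i\in I}v_i$. From $|v+u|^2\geq|v|^2$ we get $\sum_{i\in I}v_i\geq-k(\ell-k)/2$, that is,
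\[
 \sum_{i\in I}\mu_i\geq\binom k2\ .
\]
By Rado's theorem (\cite{Ra}), these inequalities together with $\sum_i\mu_i=\binom\ell2$ define $\Pi_\ell$.
\end{proof}

We fix $\sigma\in\Irr W$ and write $\hreg$ for the complement of the reflecting hyperplanes. For holomorphic functions $\phi$ on open subsets of $\hreg$ with values in $\sigma^*$, we consider the Knizhnik--Zamolodchikov equation
\begin{equation}\label{eq-KZ}
 d\phi=\sum_{H\in\Acal}\frac{d\alpha_H}{\alpha_H}\ \phi\circ z_H\ .
\end{equation}
It is integrable for every $\mu$ (\cite[Sec.~4]{BMR}). This is Kohno's criterion: if $X$ is an intersection of reflecting hyperplanes of codimension two, then $\sum_{H\supset X}z_H$ commutes with each of its summands. Thus every element of $\sigma^*$ is the value of a unique local solution at a given point of $\hreg$.

We identify $(S(\h^*)\otimes\sigma)^W$ with the space of $W$-equivariant polynomial maps $\h\to\sigma$.

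\begin{lem}\label{lem-local}
Let $\mu$ be a vertex, let $H\in\Acal$, and let $p\in H$ be a point on no other reflecting hyperplane. We put $\gamma(t):=p+t\alpha_H^\vee$. Then every solution $\phi$ of \eqref{eq-KZ} is single-valued along $\gamma$ for small $t\neq0$. Moreover, for every $v\in(S(\h^*)\otimes\sigma)^W$, the function $\langle\phi,v\rangle(\gamma(t))$ is holomorphic at $t=0$.
\end{lem}

\begin{proof}
We write $\ell:=\ell_H$, $\mu_i:=\mu_{H,i}$ and $\sigma_j:=e_{H,j}\sigma$. We regard $\sigma_j^*$ as the space of functionals on $\sigma$ which vanish on the other summands. Along $\gamma$, the equation reads
\begin{equation}\label{eq-ODE}
 \phi'(t)=\phi(t)\big(t^{-1}z_H+B(t)\big)\ ,
 \qquad
 B(t)=\sum_{H'\neq H}\frac{\alpha_{H'}(\alpha_H^\vee)}{\alpha_{H'}(\gamma(t))}\,z_{H'}=\sum_{k\geq0}B_kt^k\ .
\end{equation}
Let $w\in W_H$ and $\zeta:=\det(w)$. Then $w\gamma(t)=\gamma(\zeta t)$, and $w$ permutes the hyperplanes $H'\neq H$. Hence $wB(t)w^{-1}=\zeta B(\zeta t)$, which means that
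\[
 B_k\,\sigma_j\subset\sigma_{j+k+1}\ .
\]
Similarly, $v(\gamma(\zeta t))=w\,v(\gamma(t))$. So $v(\gamma(t))=\sum_{k\geq0}v_kt^k$ with $v_k\in\sigma_k$.

We fix $0\leq i<\ell$ and $\phi_0\in\sigma_i^*$, and we look for a solution of the form
\begin{equation}\label{eq-series}
 \phi(t)=t^{\mu_i-i}\sum_{m\geq0}\phi_mt^m\ ,\qquad\phi_m\in\sigma_{i-m}^*\ .
\end{equation}
For a given $m$, let $j$ be the integer with $0\leq j<\ell$ and $j\equiv i-m$ modulo $\ell$. Since $z_H$ acts on $\sigma_j$ by $\mu_j-j$, equation \eqref{eq-ODE} is equivalent to the recursion
\[
 (\mu_i-i+m-\mu_j+j)\,\phi_m=\sum_{0\leq k<m}\phi_k\,B_{m-1-k}\qquad\text{for all } m\geq0\ .
\]
For $m=0$ both sides vanish. For $m\geq1$, the right-hand side lies in $\sigma_{i-m}^*$ by induction. If $j=i$, the scalar on the left equals $m$. If $j\neq i$, it is congruent to $\mu_i-\mu_j$ modulo $\ell$, and this is non-zero modulo $\ell$ because $\mu$ is a vertex. So the recursion determines all $\phi_m$. The series converges near $t=0$, as does every formal solution of a system with a simple pole.

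Now let $i$ vary, and let $\phi_0$ run through a basis of $\sigma_i^*$. This gives $\dim\sigma$ solutions. Their leading coefficients form a basis of $\sigma^*$, so they are linearly independent, and they span all solutions of \eqref{eq-ODE}. They are single-valued, since the $\mu_i$ are integers.

Finally, for $\phi$ as in \eqref{eq-series},
\[
 \langle\phi,v\rangle(\gamma(t))=t^{\mu_i-i}\sum_{m,k\geq0}\langle\phi_m,v_k\rangle\,t^{m+k}\ .
\]
A summand can be non-zero only if $m+k\equiv i$ modulo $\ell$, and then $m+k\geq i$. So the function vanishes to order at least $\mu_i\geq0$.
\end{proof}

\begin{prop}\label{prop-vertex}
If $\mu$ is a vertex, then $E_\sigma(\mu)\in\ZZ_{\geq0}$ for all $\sigma\in\Irr W$.
\end{prop}

\begin{proof}
The fundamental group of $\hreg$ is generated by conjugates of small loops around the hyperplanes. By Lemma~\ref{lem-local}, these loops have trivial monodromy. So every local solution of \eqref{eq-KZ} extends to a single-valued solution on $\hreg$.

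We choose a non-zero $v\in(S^{b(\sigma)}(\h^*)\otimes\sigma)^W$ and a point of $\hreg$ where $v$ does not vanish. We then choose a solution $\phi$ such that $F:=\langle\phi,v\rangle$ is non-zero at that point.

The function $F$ is holomorphic on $\hreg$. Near a point which lies on exactly one hyperplane $H$, we expand $F(p+t\alpha_H^\vee)$ as a Laurent series in $t$ whose coefficients are holomorphic functions of $p\in H$. By Lemma~\ref{lem-local}, the coefficients of the negative powers vanish. So $F$ extends holomorphically to the complement of an analytic subset of codimension at least two, and hence to all of $\h$.

Let $\partial$ be the Euler vector field on $\h$. Equation \eqref{eq-KZ} gives $\partial\phi=\phi\circ z=z_\mu(\sigma)\phi$, and $\partial v=b(\sigma)v$. Therefore $\partial F=E_\sigma(\mu)F$. As $F$ is a non-zero entire function, its Taylor series shows that this eigenvalue is a non-negative integer.
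\end{proof}

\begin{cor}\label{cor-positive}
If $\re\mu\in\Pi$, then $\re E_\sigma(\mu)\geq0$ for all $\sigma\in\Irr W$.
\end{cor}

\begin{proof}
The function $E_\sigma$ is affine with real coefficients, so $\re E_\sigma(\mu)=E_\sigma(\re\mu)$. This is a convex combination of values of $E_\sigma$ at vertices.
\end{proof}

\subsection{Rouquier's conjecture}

\begin{thm}\label{thm-main}
Let $W$ be any complex reflection group, and let $\mu\in\p$ satisfy $\re\mu\in\Pi$. Then $\mu$ is totally aspherical. In particular, $eA_\mu e$ is a simple ring and $P_{\KZ}\cong\HC_\mu$.
\end{thm}

\begin{proof}
The real parts of $\mu$ and of $\mu^\vee$ both lie in $\Pi$. By Corollary~\ref{cor-positive},
\[
 \re\big(E_\sigma(\mu)+E_{\tau^\vee}(\mu^\vee)+n\big)\geq n>0
 \qquad\text{for all }\sigma,\tau\in\Irr W\ .
\]
So by Proposition~\ref{prop-inequality}, no finite-dimensional $A_\mu$-module has a non-zero $W$-invariant vector.

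The hypothesis on $\mu$ is a condition on each hyperplane separately. Hence it is inherited by the restriction of $\mu$ to any parabolic subgroup $W'\neq\{1\}$, and the same conclusion holds for $A_\mu(W')$. This is condition (d) of Proposition~\ref{prop-Losev}.
\end{proof}

\begin{thm}\label{thm-Rouquier}
Rouquier's conjecture holds for all complex reflection groups: every coset $\mu+\p_\ZZ$ contains a totally aspherical parameter.
\end{thm}

\begin{proof}
This follows from Lemma~\ref{lem-tiling} and Theorem~\ref{thm-main}.
\end{proof}

\subsection{Hecke algebras and Coxeter groups}
Let $\Hcal_\mu$ be the Hecke algebra which is attached to $\mu$ in \cite[Sec.~5]{GGOR}. Up to isomorphism it depends only on $\mu+\p_\ZZ$, and every complex Hecke algebra of $W$ with non-zero parameters arises in this way. Its dimension is $|W|$ (see \cite{Et2}). So by \cite[Thm.~5.14, Thm.~5.15]{GGOR}, the functor $\KZ$ identifies the quotient of $\Ocal_\mu$ by the torsion modules with the category of finite-dimensional $\Hcal_\mu$-modules, and $\End(P_{\KZ})^{\mathrm{op}}\cong\Hcal_\mu$. The dimension of $\KZ(M)$ is the generic rank of $M$ over $S(\h^*)$, which equals the generic rank of $eM$ over $S(\h^*)^W$.

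Theorem~\ref{thm-main} and Lemma~\ref{lem-tiling} now give a construction of all these algebras which does not involve monodromy.

\begin{cor}\label{cor-Hecke}
Every complex Hecke algebra of $W$ with non-zero parameters is isomorphic to $\End_{A_\mu}(\HC_\mu)^{\mathrm{op}}$ for some $\mu$ with $\re\mu\in\Pi$.
\end{cor}

For $\sigma\in\Irr W$, let $F_\sigma(u)$ be the \emph{fake degree}, that is, the graded dimension of the $W$-invariants in $\big(S(\h^*)/(S(\h^*)^W_+)\big)\otimes\sigma$. For a simple $\Hcal_\mu$-module $L$, let $d_{\sigma L}$ be its multiplicity in $\KZ(M(\sigma))$.

\begin{cor}\label{cor-fake}
Assume $\re\mu\in\Pi$. Then to each simple $\Hcal_\mu$-module $L$ one can attach a sum $F_L(u)$ of exactly $\dim L$ complex powers of $u$, with repetitions allowed, such that
\[
 u^{z_\mu(\sigma)}F_\sigma(u)=\sum_L d_{\sigma L}\,F_L(u)\qquad\text{for all }\sigma\in\Irr W\ .
\]
\end{cor}

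\begin{proof}
Let $R:=S(\h^*)^W$. For $M$ in $\Ocal_\mu$, let $F_M(u)$ be the sum of $u^\lambda$ over the eigenvalues $\lambda$ of $\Omega$ on $eM/R_+eM$, counted with algebraic multiplicity. By Theorem~\ref{thm-main} and Proposition~\ref{prop-Losev}, $eM$ is free over $R$. So $F_M$ is additive in short exact sequences, it has $\dim\KZ(M)$ terms, and it vanishes on torsion modules.

The simple objects of $\Ocal_\mu$ which are not torsion correspond bijectively to the modules $L$ under $\KZ$, and this defines $F_L$. Since $F_{M(\sigma)}(u)=u^{z_\mu(\sigma)}F_\sigma(u)$, the identity follows from a composition series of $M(\sigma)$.
\end{proof}

For constant parameters on Coxeter groups, Theorem~\ref{thm-main} is sharp. Here we use the parameter $c$ of Remark~\ref{rem-dictionary}, and we write $A_c$ for $A_\mu$.

\begin{cor}\label{cor-Coxeter}
Let $W$ be an irreducible finite Coxeter group with degrees $d_1,\dots,d_n$, let $c\in\CC$ be constant, and let
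\[
 \Sigma:=\{m/d_i:\ m\in\ZZ,\ 1\leq i\leq n\}\setminus\ZZ\ .
\]
Then $eA_ce$ is simple, or equivalently $P_{\KZ}$ is the Harish-Chandra module, if and only if $c\notin\Sigma$ or $-1<c<0$.
\end{cor}

\begin{proof}
If $-1<c<0$, then Theorem~\ref{thm-main} applies. If $c\notin\Sigma$, then the Poincar\'e polynomial of $W$ does not vanish at $\exp(2\pi\sqrt{-1}\,c)$. So the Hecke algebra is semisimple (\cite[Sec.~7.4, Sec.~9.3]{GP}). Then $A_c$ is simple by \cite[Thm.~3.1]{BEG1}, and so is $eA_ce$.

Assume $c\in\Sigma$ and $c>0$. By \cite{DJO}, the contravariant form on the polynomial representation $S(\h^*)$ has a non-zero radical. The quotient $Q_c$ by this radical is a torsion module which contains the invariant vector $1$. So $c$ is not totally aspherical.

Assume $c\in\Sigma$ and $c<-1$. Then $Q_{-c}\otimes\det$ is a torsion $A_c$-module. By the Macdonald--Mehta--Opdam formula (see \cite{DJO,Et1}), the norm of $\delta:=\prod_H\alpha_H$ for the contravariant form at the parameter $-c$ is a non-zero multiple of
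\[
 \prod_{1\leq i\leq n}\ \prod_{0<m<d_i}(m+d_ic)\ .
\]
No factor vanishes for $c<-1$. Hence $\delta$ is non-zero in $Q_{-c}$, and it gives an invariant vector in $Q_{-c}\otimes\det$. Again, $c$ is not totally aspherical.
\end{proof}

We end with two small examples.

\begin{expl}
Let $W=G_4$, the smallest exceptional group. It has rank $2$ and one orbit of four hyperplanes, each with $\ell_H=3$. So $\Pi$ is the hexagon given by $\mu_0+\mu_1+\mu_2=3$ and $0\leq\mu_i\leq2$. The functions $E_\sigma$ are as follows.
\[
\begin{array}{c|c|c|c}
 \dim\sigma & \text{restriction to } W_H & b(\sigma) & E_\sigma(\mu)\\ \hline
 1 & \det^i & 4i & 4\mu_i\\
 2 & \det^i\oplus\det^j\quad(i<j) & 2(i+j)-1 & 2(\mu_i+\mu_j)-1\\
 3 & \text{regular} & 2 & 2
\end{array}
\]
All of them are non-negative on the hexagon, in accordance with Corollary~\ref{cor-positive}. By \eqref{eq-relation}, the trivial representation of $W$ extends to an $A_\mu$-module exactly if $\mu_2-\mu_0=\frac52$. This line misses the hexagon, and for this module the expression in \eqref{eq-inequality} equals $0$.
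\end{expl}

\begin{expl}
Let $W=S_3$ and $c=-\frac13$. For the trivial, the reflection and the sign representation, $z_\mu(\sigma)$ equals $1$, $0$ and $-1$. So $u^{z_\mu(\sigma)}F_\sigma(u)$ equals $u$, $u+u^2$ and $u^2$. The Hecke algebra at a primitive cube root of unity has two simple modules. Both are one-dimensional, and each occurs once in the reflection representation. Their fake degrees in the sense of Corollary~\ref{cor-fake} are $u$ and $u^2$.
\end{expl}

\end{document}
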